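\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\GA}{G^{\alpha}}
\newcommand{\HA}{H^{\alpha}}
\newcommand{\Gp}{\mathit{Gp}}
\newenvironment{proof}{\noindent{\em Proof}.}{\hfill$\Box$\medskip}

\title{\bf A SHORT PROOF OF THE FREE PRODUCT FORMULA FOR THE NORMALIZED
CYCLOMATIC QUOTIENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The cyclomatic quotient $\Xi(\GA)$ of an $n$-generated presentation $\GA$ of a
group $G$ measures how many independent circuits per vertex a finite subgraph of
the Cayley graph can have. It was introduced by Rosenmann \cite{Ros}, who showed
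that its normalization $\hat\Xi(\GA)=1-n+\Xi(\GA)$ detects amenability. For an
infinite group, $-2\hat\Xi(\GA)$ is the edge isoperimetric constant of the
graph. The principal result of \cite{Ros}, Theorem~5.3 there, computes
$\hat\Xi$ for a free product in terms of the factors. We give a short proof of
that theorem. Both of its cases are obtained from a single formula, which also
covers the presentations that fall under neither case.

The proof in \cite{Ros} takes an almost extremal subgraph, rebuilds it stage by
stage, and compares each stage with one made of copies of two fixed subgraphs.
The resulting supremum is evaluated by a case analysis, which draws on a
separate structure theorem for a second invariant $\Psi$. Here the rebuilding is
replaced by one count of the edges of a forest for the upper bound, and by one
explicit set of words for the lower bound. The supremum is evaluated by
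Lemma~\ref{atom}, and no structure theorem for $\Psi$ is needed. The only result
that we quote is the normal form theorem: every element of a free product is
uniquely a product of non-trivial elements of the factors, with consecutive
terms from different factors (see \cite{Lyn}, Chapter~IV).

Several of the ideas are not new. The intermediate formula (\ref{key}), the
tree-like shape of the almost extremal sets, and the device of enlarging a set
by one of its translates all occur in \cite{Ros}. Lemma~\ref{atom} is an
instance of the method of atoms of Watkins \cite{Wat}, Mader \cite{Mad} and
Hamidoune \cite{Ham} (see \cite{Bec} for invariant submodular functions in
general). The forest that we count comes from the Bass-Serre tree \cite{Ser}, and
$1+\Psi$ is the fractional arboricity, the ratio in the theorem of Nash-Williams
\cite{Nas}. Apart from the one in \cite{Ros}, we know of no earlier proof of the
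free product formula.

All presentations are of non-trivial groups, have finitely many generators, and
are {\em reduced}, i.e.\ no generator represents $1$. Different generators may
represent the same element. A free product is presented on the disjoint union of
the generating sets of its factors. If $\GA=\langle X\mid R\rangle$ and
$Y\subseteq X$, then $\Gp(Y)$ is the subgroup generated by $Y$, and it is
presented on $Y$. For a subgroup $K$ we write $X\cap K$ for the set of
generators which represent elements of $K$.

Our notation for graphs is as follows. The Cayley graph of $\GA$ has one edge
from $g$ to $gx$ for each pair $(g,x)\in G\times X$, so that an involution gives
double edges. For a finite subgraph $\mathcal H$, $\beta_0(\mathcal H)$ is the
number of vertices and $\beta_2(\mathcal H)$ is the cyclomatic number (edges
minus vertices plus components). Subsets of $G$ over which we take suprema are
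finite and non-empty, and
\[
e(S)=|\{(g,x)\in S\times X \mid gx\in S\}|
\]
is the number of edges with both ends in $S$. The function $e$ is invariant
under left translation, and checking one edge at a time gives
\begin{equation}
e(S\cup T)+e(S\cap T)\geq e(S)+e(T).
\label{super}
\end{equation}

\section{The Normalized Cyclomatic Quotient}
\begin{definition}
{\em
Let $\GA$ be an $n$-generated presentation. Then
\[
\Xi(\GA)=\sup_{\mathcal H}\frac{\beta_2(\mathcal H)}{\beta_0(\mathcal H)},
\qquad
\Psi(\GA)=\sup_{\beta_0(\mathcal H)\geq2}
\frac{\beta_2(\mathcal H)}{\beta_0(\mathcal H)-1},
\]
where $\mathcal H$ runs over the non-empty finite subgraphs of the Cayley graph,
and $\hat\Xi(\GA)=1-n+\Xi(\GA)$.
}
\end{definition}

It is easier to count edges than circuits, so we put
\[
D(t)=\sup_S\frac{e(S)+t}{|S|}\quad(t\geq1),
\qquad
a=\sup_{|S|\geq2}\frac{e(S)}{|S|-1}.
\]
Clearly $1\leq a\leq 2n$. Since the graph has no loops,
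\begin{equation}
e(S)\leq a(|S|-1)
\label{arb}
\end{equation}
holds for singletons too. The subgraph induced by $S$ has
$\beta_2\geq e(S)-|S|+1$. Conversely, a component with vertex set $S$ contributes
at most $e(S)-|S|+1$ to the cyclomatic number of a subgraph, and this is at most
$(D(1)-1)|S|$ and at most $(a-1)(|S|-1)$. Summing over the components we get
\begin{equation}
1+\Xi(\GA)=D(1),\qquad 1+\Psi(\GA)=a.
\label{dict}
\end{equation}
If $G$ is finite, then $e(G)=n|G|$, while $e(S)+1\leq n|S|$ for every proper
subset $S$, because some edge leaves $S$. Hence
\begin{equation}
\Xi(\GA)=n-1+\frac1{|G|}\qquad\mbox{for finite $G$}.
\label{finite}
\end{equation}

\begin{remark}
{\em
In \cite{Ros}, $\Xi$ is also defined as the supremum of
$\limsup\beta_2/\beta_0$ along increasing chains of finite connected subgraphs
which exhaust the graph. For completeness we check, by covering with translates
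as is done there, that this gives the same number. It is clearly no larger.

Let $\lambda=(e(S_0)+1)/|S_0|$ for some $S_0$, and put $f(U)=\lambda|U|-e(U)$.
Take a smallest non-empty $S$ with $f(S)\leq1$, translated to contain $1$. It
induces a connected subgraph, as $f$ is additive over components. List $G$ as
$g_1,g_2,\ldots$, with each element after the first adjacent to an earlier one.
The sets $T_j=g_1S\cup\cdots\cup g_jS$ are connected and exhaust $G$. If $g_jS$
meets $T_{j-1}$, then $f(T_{j-1}\cap g_jS)\geq f(S)$ by the choice of $S$, so
$f(T_j)\leq f(T_{j-1})$ by (\ref{super}). Otherwise an edge joins the two sets,
and $f(T_j)\leq f(T_{j-1})+f(S)-1$. By induction $f(T_j)\leq1$, which says that
the subgraph induced by $T_j$ has $\beta_2/\beta_0\geq\lambda-1$. Now use
(\ref{dict}).
}
\end{remark}

\section{Finite Subgroups}
When $D(t)$ is larger than $D(1)$, the increase is due to a finite subgroup.
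\begin{lemma}
If $D(t)>D(1)$, then the supremum $D(t)$ is attained, and among the sets
attaining it there is one of largest size which is a subgroup $K$. In particular,
\[
D(t)=|X\cap K|+\frac{t}{|K|}.
\]
\label{atom}
\end{lemma}
\begin{proof}
Since $(e(S)+t)/|S|\leq D(1)+t/|S|$, the sets for which this ratio is close to
$D(t)$ have bounded size, and on them it takes finitely many values. So the
supremum is attained, and there is a largest set $K$ attaining it. Translate $K$
so that $1\in K$.

The function $f(S)=e(S)+t-D(t)|S|$ is at most $0$ on non-empty sets, and vanishes
exactly on those which attain the supremum. For $g\in K$ the set $K\cap gK$
contains $g$, so by (\ref{super})
\[
f(K\cup gK)\geq f(K)+f(gK)-f(K\cap gK)\geq0.
\]
By the maximality of $K$ we get $gK=K$. Thus the finite set $K$ is a subgroup,
and $e(K)=|X\cap K|\,|K|$.
\end{proof}

\section{Free Products}
\begin{theorem}
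Let $G_i^{\alpha_i}=\langle X_i\mid R_i\rangle$, $1\leq i\leq r$, $r\geq2$, be
reduced presentations of non-trivial groups. Write $\Xi_i=\Xi(G_i^{\alpha_i})$
and $\Psi_i=\Psi(G_i^{\alpha_i})$, and number the groups so that
$\Psi_1\geq\cdots\geq\Psi_r$. Let $\GA$ and $G_{1,2}^{\alpha}$ be the induced
presentations of $G=G_1*\cdots*G_r$ and of $G_1*G_2$, and let $n=\sum_i|X_i|$.
Then
\begin{equation}
\Xi(\GA)=\Xi(G_{1,2}^{\alpha})=
\max\left(\Xi_1,\ \max_Z\left(|Z|-1+\frac{1+\Psi_2}{|\Gp(Z)|}\right)\right),
\label{main}
\end{equation}
where $Z$ runs over the subsets of $X_1$, including the empty one, for which
$\Gp(Z)$ is finite. In particular:
\begin{description}
\item[(i)] If $\Psi_1=\Xi_1$, then $\hat\Xi(\GA)=1-n+\Xi_1$.
\item[(ii)] Let $Y$ have the largest cardinality among these subsets, and let
$H=\Gp(Y)$. If $H\neq1$ and
\begin{equation}
\Psi_1=|Y|-1+\frac{|Y|}{|H|-1},
\label{hyp}
\end{equation}
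then
\[
\hat\Xi(\GA)=1-n+\Xi(G_{1,2}^{\alpha})
=1-n+\max\left(\Xi_1,\ \Xi(\HA)+\frac{\Psi_2}{|H|}\right).
\]
\end{description}
\label{free}
\end{theorem}
\begin{proof}
Let $D_1$ be the function $D$ of $G_1^{\alpha_1}$, and put $a_1=1+\Psi_1$ and
$t=1+\Psi_2$, so that $1\leq t\leq a_1$. For a subset of $G_i$ the value of $e$ is
the same in $G_i$ as in $G$. We first show that
\begin{equation}
1+\Xi(\GA)=D_1(t).
\label{key}
\end{equation}

{\em Upper bound.} Let $S\subseteq G$ be finite and non-empty. Each left coset of
a factor $G_i$ which meets $S$ cuts out of it a {\em piece} of type $i$. Pieces
cut out by different cosets are counted separately. Let $A_1,\ldots,A_m$ be the
pieces of type $1$, which partition $S$, and let $B_1,\ldots,B_l$ be all the
others.

Form a bipartite graph by joining each element of $S$ to the pieces containing it.
This graph is a forest, since a circuit would express $1$ as a product of
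non-trivial elements of the factors with consecutive terms from different
factors. It has $|S|+m+l$ vertices and $|S|+\sum_k|B_k|$ edges, and therefore
\[
\sum_k(|B_k|-1)\leq m-1.
\]
Every edge of the Cayley graph with both ends in $S$ lies in exactly one piece,
and $e(B_k)\leq t(|B_k|-1)$ by (\ref{arb}). Hence
\[
e(S)+1\leq\sum_je(A_j)+t(m-1)+1\leq\sum_j(e(A_j)+t)\leq D_1(t)\,|S|.
\]

{\em Lower bound.} Let $A\subseteq G_1$ and $B\subseteq G_2$ be finite sets of at
least two elements each, translated to contain $1$. Choose $u\in A-\{1\}$ and
$v\in B-\{1\}$, and put
\[
S=\bigcup_{j=0}^{m-1}(vu)^j\,(B-\{1\})\,A.
\]
By the normal form theorem $S$ is a disjoint union of $m(|B|-1)$ translates of
$A$. It also contains the disjoint sets $(vu)^jB$, $1\leq j<m$, because
$(vu)^j\in(vu)^{j-1}vA$. Counting the edges labeled by $X_1$ and by $X_2$
separately,
\[
1+\Xi(\GA)\geq\frac{e(S)}{|S|}\geq
\frac{m(|B|-1)\,e(A)+(m-1)\,e(B)}{m(|B|-1)\,|A|}.
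\]
Letting $m\to\infty$ and then taking the supremum over $B$, we obtain
\[
1+\Xi(\GA)\geq\frac{e(A)+t}{|A|}\qquad(|A|\geq2).
\]
The right side is a weighted mean of $e(A)/(|A|-1)$ and $t$, so its supremum over
these $A$ is at least $\min(a_1,t)=t$. Thus the inequality holds for $|A|=1$ as
well, and (\ref{key}) is proved.

{\em Evaluation.} Applying (\ref{key}) also to $G_1*G_2$ gives
$\Xi(\GA)=\Xi(G_{1,2}^{\alpha})$. We have $D_1(t)\geq D_1(1)=1+\Xi_1$, and testing
$D_1(t)$ on a finite $\Gp(Z)$ gives $D_1(t)\geq|Z|+t/|\Gp(Z)|$. By
Lemma~\ref{atom} one of these inequalities is an equality: if the first is
strict, take $Z=X_1\cap K$ and note that $|\Gp(Z)|\leq|K|$. This proves
(\ref{main}).

For the two special cases, observe that by (\ref{arb}) every $S\subseteq G_1$
satisfies
\begin{equation}
\frac{e(S)+t}{|S|}\leq a_1-\frac{a_1-t}{|S|}.
\label{size}
\end{equation}

{\bf (i)} By (\ref{size}), $D_1(t)\leq a_1$. So $\Xi_1\leq\Xi(\GA)\leq\Psi_1$.

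{\bf (ii)} We claim that $|Z|+t/|\Gp(Z)|$ is largest for $Z=Y$. If
$|\Gp(Z)|\geq|H|$ this is clear, as $|Z|\leq|Y|$. If $|\Gp(Z)|<|H|$, then
(\ref{size}) with $S=\Gp(Z)$, followed by (\ref{hyp}), gives
\[
|Z|+\frac{t}{|\Gp(Z)|}\leq a_1-\frac{a_1-t}{|H|}=|Y|+\frac{t}{|H|}.
\]
By (\ref{finite}) the inner maximum in (\ref{main}) is therefore
$\Xi(\HA)+\Psi_2/|H|$.
\end{proof}

Statements (i) and (ii) contain Theorem~5.3 of \cite{Ros}. The subgroup $H$ in
that theorem is the one of \cite[Theorem~5.2]{Ros}: its order is the least order
of a finite $\Gp(Z)$ with $|Z|$ maximal, and $\Psi(\HA)$ is to be calculated by
the formula on the right side of (\ref{hyp}). So (\ref{hyp}) is the hypothesis
$\Psi_1=\Psi(\HA)$ made there. That hypothesis itself forces $|Y|$ to be maximal,
since a larger set generating a subgroup of the same order would give a larger
value of $\Psi_1$. We have not needed the further assumption $\Psi_1>\Xi_1$.

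\begin{example}
{\em
Let $G_1$ and $G_2$ both be $\langle x,y,z\mid x^6=1,\ y=z=x^3\rangle$. The
largest values of $e$ on sets of two and of three elements are $4$ and $6$, and
always $e(S)\leq3|S|$. Hence $\Psi_1=\Psi_2=3$, while $\Xi_1=13/6$. Neither (i)
nor (ii) applies, since $H=G_1$ and the right side of (\ref{hyp}) is $13/5$.
Indeed (\ref{main}) gives $\Xi(\GA)=3$, attained at $Z=\{y,z\}$, whereas the
maximum in (ii) is $8/3$. Thus, when generators are repeated, it matters that
$\Psi(\HA)$ is calculated as in (\ref{hyp}) and not as a supremum.
}
\end{example}

Without repeated generators the two cases are exhaustive. For minimal
presentations this is part of \cite[Theorem~5.2]{Ros}. It was not used above, but
it too follows from Lemma~\ref{atom}.
\begin{proposition}
Suppose that the generators $X$ of $\GA$ represent distinct elements. Among the
subsets of $X$ which generate finite subgroups let $Y$ be of largest cardinality,
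with $H=\Gp(Y)$ of least order subject to this. Then either $\Psi(\GA)=\Xi(\GA)$,
or $H\neq1$ and $\Psi(\GA)=|Y|-1+|Y|/(|H|-1)$.
\end{proposition}
\begin{proof}
By (\ref{arb}), $D(1)\leq D(a)=a$. Suppose that $D(1)<a$. As $e(S)\leq D(1)|S|$,
only sets of bounded size come close to the supremum defining $a$, so it is
attained. A set attaining it has at least two elements and also attains $D(a)$.
Lemma~\ref{atom} with $t=a$ therefore gives a subgroup $K\neq1$ with
$a=|X\cap K|\,|K|/(|K|-1)$.

For a non-empty $Z\subseteq X$ with $\Gp(Z)$ finite, put
$q(Z)=|Z|+|Z|/(|\Gp(Z)|-1)$. Then $q(Z)\leq a\leq q(X\cap K)$, so $a=\max q$.
Since $|\Gp(Z)|>|Z|$ we have $|Z|<q(Z)\leq|Z|+1$, and the maximum is attained at
$Y$.
\end{proof}

\end{document}
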